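\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\vin}{v_a^{\mathrm{in}}}

\title{A short proof that every ranking recurs\\ in competing growth processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider finitely many independent growth processes on $\N_0$, each driven by
its own copy of a sequence of independent waiting times. B\"aumler and Iyer
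proved that, if no process eventually keeps the lead, then almost surely every
ranking of the processes occurs at arbitrarily large times. This settled a
conjecture of Spencer on balls-in-bins with feedback. We give a short,
elementary proof of their theorem in its full generality. The idea is to ask
for rankings that survive bounded time-shifts of the individual processes.
Their recurrence is a tail event, and symmetry and a union bound show that it
has positive probability.
\end{abstract}

\section{Introduction}

In a competing growth process, several `agents' accumulate `value'
independently, one unit at a time, and the $j$th unit takes a random time $X_j$
to acquire. For independent waiting times, Iyer~\cite{Iyer} showed that the
outcome of the competition is governed by the symmetrised series
$\sum_j (X_j-X_j')$, where $(X_j')$ is an independent copy of $(X_j)$. If the
series converges, some agent eventually stays in the lead. If it diverges, any
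two agents overtake each other infinitely often.

Exponential waiting times correspond, by Rubin's construction~\cite{Davis}, to
the balls-in-bins process with feedback, where this dichotomy had been studied
earlier~\cite{Khanin,Oliveira}. For that process, Spencer conjectured that in
the divergent regime all rankings of the bins occur infinitely
often~\cite[Conjecture~1]{Oliveira}. B\"aumler and Iyer~\cite{BI} proved this,
for general waiting times. The purpose of this note is to give a simpler proof
of their theorem.

\subsection{Model description and main results}

Fix $A\geq 2$ and write $[A]:=\{1,\dots,A\}$ for the set of agents. Let
$(X_j^{(a)})_{a\in[A],\,j\in\N}$ be independent $[0,\infty)$-valued random
variables, whose laws may depend on $j$ but not on $a$. Agent $a$ starts from an
arbitrary \emph{initial value} $\vin\in\N_0$ and needs time $X_j^{(a)}$ to pass
from $j-1$ to $j$, so that its \emph{value} at time $t\geq0$ is
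\[
v_a(t):=\sup\Big\{n\geq \vin\colon \sum_{j=\vin+1}^{n}X_j^{(a)}\leq t\Big\}.
\]
Put $X_j^s:=X_j^{(1)}-X_j^{(2)}$. These variables are independent and symmetric.

\begin{thm}[{\cite[Theorem~1.1]{BI}}]\label{thm:main}
If $\sum_{j=1}^\infty X_j^s$ diverges almost surely, then with probability one
there are, for every permutation $\pi$ of $[A]$, times $t_i\to\infty$ such that
\[
v_{\pi(1)}(t_i)\geq v_{\pi(2)}(t_i)\geq\cdots\geq v_{\pi(A)}(t_i)
\qquad\text{for all } i\in\N.
\]
\end{thm}

For $A\geq3$ the inequalities cannot in general be made
strict~\cite[Proposition~1.4]{BI}.

In the \emph{balls-in-bins process} with feedback function
$f\colon\N_0\to(0,\infty)$, balls are added one at a time to $A$ bins, and a bin
holding $m$ balls receives the next one with probability proportional to $f(m)$.
Let $u_a(n)$ be the number of balls in bin $a$ after $n$ steps. Spencer's
conjecture is the following consequence of Theorem~\ref{thm:main}.

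\begin{cor}[{\cite[Corollary~1.2]{BI}}]\label{cor:bins}
If $\sum_{m=0}^\infty f(m)^{-2}=\infty$, then for any initial configuration,
almost surely, every permutation $\pi$ of $[A]$ satisfies
$u_{\pi(1)}(n)\geq\cdots\geq u_{\pi(A)}(n)$ for infinitely many $n$.
\end{cor}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one
in~\cite{BI}, and we take two ideas from it. The first is that, for equal
initial values, symmetry gives each ranking probability at least $1/A!$. The
second is that anticoncentration makes bounded time-shifts negligible.
In~\cite{BI} these ideas are implemented by introducing a weight that shares
ties among permutations, proving that it is unimodal in each coordinate, and
shifting the agents one by one using an inequality for unimodal functions. The
process is then restarted along a recursively chosen sequence of times in order
to apply the conditional Borel--Cantelli lemma, and an auxiliary randomisation
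deals with unequal initial values.

Here we ask for a stronger event: each agent should, by time $t-M$, have reached
the value that the next agent in the ranking has at time $t+M$. This replaces
all of the steps just listed. A ranking can fail to have such a margin only if
some agent reaches a level, determined by a \emph{different} agent, within a
given time window, so a union bound suffices. Recurrence with every margin $M$
is a tail event, so Kolmogorov's zero-one law applies. Finally, the margin
absorbs the initial values.

\begin{rmq}
In~\cite{BI}, anticoncentration is obtained from the three series theorem and a
Fourier-analytic bound on concentration functions~\cite[Theorem~2.14]{Petrov}.
Only a classical qualitative statement is needed, and we prove it by reflection
(Lemma~\ref{lem:spread}). Beyond basic measure theory, our proof of
Theorem~\ref{thm:main} therefore quotes just two results: Kolmogorov's zero-one
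law and the almost sure convergence of bounded martingales.
\end{rmq}

\section{Proofs of results}

For $n\in\N_0$ and $t\in\R$, set
\[
T_a(n):=\sum_{j=1}^nX_j^{(a)}
\qquad\text{and}\qquad
N_a(t):=\#\{n\geq1\colon T_a(n)\leq t\}\in\N_0\cup\{\infty\}.
\]
Thus $N_a$ describes agent $a$ started from the value $0$. The processes
$N_1,\dots,N_A$ are i.i.d.\ and non-decreasing, and they tend to infinity
because every waiting time is finite. For $n\geq1$ we have $N_a(t)\geq n$ if and
only if $T_a(n)\leq t$. An initial value is simply a time-shift:
\begin{equation}\label{eq:shift}
v_a(t)=N_a\big(t+T_a(\vin)\big)\qquad\text{for } t\geq0.
\end{equation}
The divergence assumption is used only through the next lemma, which is proved
in Section~\ref{sec:spread}.

\begin{lem}\label{lem:spread}
If $\sum_{j=1}^\infty X_j^s$ diverges almost surely, then $N_1(t)<\infty$ almost
surely for all $t$, and for every $M>0$,
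\[
q_M(n):=\sup_{t\in\R}\Prob{|T_1(n)-t|\leq M}\longrightarrow0
\qquad\text{as } n\to\infty.
\]
\end{lem}

\subsection{Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:spread}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are finitely many permutations and the initial values are arbitrary, so
after relabelling the agents we may take $\pi$ to be the identity. For
$t,M\in\N$, let
\[
\mathcal{R}_{t,M}:=\big\{N_a(t-M)\geq N_{a+1}(t+M)\text{ for all }a<A\big\},
\]
and let
\[
\mathcal{R}:=\bigcap_{M\in\N}
\big\{\mathcal{R}_{t,M}\text{ occurs for infinitely many }t\in\N\big\}.
\]
It is enough to show that $\Prob{\mathcal{R}}=1$. Indeed, given an outcome in
$\mathcal{R}$, choose an integer $M>\max_aT_a(\vin)$. By~\eqref{eq:shift}, each
of the infinitely many $t$ for which $\mathcal{R}_{t,M}$ occurs satisfies
\[
v_a(t)\geq N_a(t-M)\geq N_{a+1}(t+M)\geq v_{a+1}(t)\qquad\text{for all }a<A.
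\]

\emph{Step 1: $\Prob{\mathcal{R}}\geq1/A!$.}
Fix $M$. By symmetry, $N_1(t-M)\geq\cdots\geq N_A(t-M)$ with probability at
least $1/A!$. If this holds but $\mathcal{R}_{t,M}$ fails, then for some $a<A$
we have $N_{a+1}(t-M)\leq N_a(t-M)<N_{a+1}(t+M)$, which says that
\[
t-M<T_{a+1}\big(N_a(t-M)+1\big)\leq t+M.
\]
The level $N_a(t-M)+1$ is almost surely finite and is independent of the
sequence $T_{a+1}$. Conditioning on this level and summing over $a$, we obtain
\[
\Prob{\mathcal{R}_{t,M}}\geq\frac1{A!}-(A-1)\,\E{q_M\big(N_1(t-M)+1\big)}.
\]
As $t\to\infty$ we have $N_1(t-M)\to\infty$, so the expectation tends to $0$ by
Lemma~\ref{lem:spread} and bounded convergence. Hence
\[
\Prob{\mathcal{R}_{t,M}\text{ occurs for infinitely many }t}
\geq\limsup_{t\to\infty}\Prob{\mathcal{R}_{t,M}}\geq\frac1{A!}.
\]
The events on the left decrease to $\mathcal{R}$ as $M\to\infty$, so
$\Prob{\mathcal{R}}\geq1/A!$.

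\smallskip
\emph{Step 2: $\mathcal{R}$ is a tail event.}
Take an array of waiting times for which $\mathcal{R}$ occurs, and change
finitely many of its entries. For each $a$, this moves all but finitely many of
the times $T_a(n)$ by one and the same amount $c_a\in\R$. The new processes
therefore satisfy $N_a'(t)=N_a(t-c_a)$ for all large $t$. Fix $M\in\N$ and an
integer $C\geq\max_a|c_a|$. For each of the infinitely many large $t$ for which
$\mathcal{R}_{t,M+C}$ occurred before the change,
\[
N_a'(t-M)\geq N_a(t-M-C)\geq N_{a+1}(t+M+C)\geq N_{a+1}'(t+M)
\qquad\text{for all }a<A.
\]
So $\mathcal{R}$ also occurs for the new array. Since the change can be
reversed, the indicator of $\mathcal{R}$ is a measurable function of the array
that is unaffected by changing finitely many entries. Thus $\mathcal{R}$ is a
tail event of the independent variables $X_j^{(a)}$.

\smallskip
By Kolmogorov's zero-one law and Step~1, $\Prob{\mathcal{R}}=1$.
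\end{proof}

\subsection{Proof of Lemma~\ref{lem:spread}}\label{sec:spread}

The lemma goes back to L\'evy~\cite{Levy}; see
also~\cite[Chapter~4]{Kallenberg}. We include a proof so that the argument is
self-contained. Its first half recovers~\cite[Proposition~1.17]{Iyer} by the
usual stopping argument for martingales with bounded increments
(cf.~\cite[Section~4.3]{Durrett}). Its second half uses L\'evy's reflection
argument.

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Let $W_n:=T_1(n)-T_2(n)=\sum_{j=1}^nX_j^s$. We claim that $\sup_nW_n=\infty$
almost surely. If not, the zero-one law and symmetry show that $(W_n)$ is almost
surely bounded, so for some constant $C$ the event $\{\sup_n|W_n|\leq C\}$ has
positive probability. The sums $\sum_{j=1}^nX_j^s\mathbf{1}_{\{|X_j^s|\leq2C\}}$,
stopped when they first leave $[-C,C]$, form a martingale bounded by $3C$, which
converges almost surely. On $\{\sup_n|W_n|\leq C\}$ this martingale equals
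$(W_n)$. This contradicts the divergence assumption and proves the claim. In
particular, since $T_1(n)\geq W_n$, almost surely $T_1(n)\to\infty$, that is,
$N_1(t)<\infty$ for all $t$.

Given that $W$ first exceeds $2M$ at step $k\leq n$, the independent symmetric
increment $W_n-W_k$ is non-negative with probability at least $1/2$. Summing
over $k$ gives
\[
\Prob{\max_{k\leq n}W_k>2M}\leq2\,\Prob{W_n>2M}=\Prob{|W_n|>2M}.
\]
If the i.i.d.\ variables $T_1(n)$ and $T_2(n)$ both lie in $[t-M,t+M]$, then
$|W_n|\leq2M$. Therefore
\[
q_M(n)^2\leq\Prob{|W_n|\leq2M}\leq\Prob{\max_{k\leq n}W_k\leq2M},
\]
and the right-hand side tends to $0$ by the claim.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:bins}}

\begin{proof}[Proof of Corollary~\ref{cor:bins}]
As in~\cite{BI}, we use Rubin's construction~\cite{Davis,Oliveira}: if
$X_j^{(a)}$ is exponential with rate $f(j-1)$ and $\vin=u_a(0)$, then the
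successive states of $(v_a(t))_{a\in[A]}$ form the balls-in-bins process. For
every $\theta\neq0$,
\[
\E{e^{i\theta W_n}}=\prod_{m=0}^{n-1}\Big(1+\frac{\theta^2}{f(m)^2}\Big)^{-1}
\longrightarrow0.
\]
Characteristic functions are continuous at $0$, so $W_n$ cannot converge almost
surely. By the zero-one law it diverges almost surely, and
Theorem~\ref{thm:main} applies. The number of jumps up to time $t$ is finite by
Lemma~\ref{lem:spread} and tends to infinity with $t$. Hence the times $t_i$
correspond to infinitely many steps of the balls-in-bins process.
\end{proof}

\end{document}
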